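\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bV}{{\bf V}}
\newcommand{\bW}{{\bf W}}
\newcommand{\rest}{{\restriction}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\rng}{{\rm rng}}
\newcommand{\fil}{{\rm fil}}
\newcommand{\Col}{{\rm Col}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bqo}{{{\mathbb Q}^0_{\omega_1}}}
\newcommand{\vare}{\varepsilon}

\begin{document}

\title{Making Odd win by adding Cohen subsets of $\omega_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


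\begin{abstract}
Ros{\l}anowski and Shelah \cite{RS} used an inaccessible cardinal and a
proper iteration to get a very reasonable ultrafilter $D$ on $\omega_1$ for
which Odd wins the game $\Game_D$. We give a short proof of their theorem.
It uses only Cohen subsets of $\omega_1$ and shows that the inaccessible is
unnecessary.
\end{abstract}

\maketitle

\section{Introduction}
Shelah \cite{Sh} proposed {\em very reasonable ultrafilters\/} as a
counterpart of $P$--points for uncountable regular cardinals. Such an
ultrafilter has a highly directed generating system (see \ref{blocks}), and
it is far from being normal. The second demand, called weak reasonability,
comes with a closely related game. We need both notions only for $\omega_1$.

\begin{definition}
[Shelah {\cite[Def. 1.4]{Sh}}]
\label{game}
Suppose $D$ is a uniform ultrafilter on $\omega_1$.
\begin{enumerate}
\item $D$ is {\em weakly reasonable\/} if each non-decreasing unbounded
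$f:\omega_1\longrightarrow\omega_1$ admits a club $C\subseteq\omega_1$ with
$\bigcup_{\gamma\in C}[\gamma,\gamma+f(\gamma))\notin D$.
\item In the game $\Game_D$, the players Even and Odd build a strictly
increasing continuous sequence $\eta\in{}^{\omega_1}\omega_1$ term by term.
The terms with even indices (limit ones among them) are played by Even, and
the others by Odd. The winner is Even if
$\bigcup_{i<\omega_1}[\eta(2i+1),\eta(2i+2))\in D$, and Odd otherwise.
\end{enumerate}
\end{definition}

By \cite[Prop. 1.6]{Sh}, a failure of weak reasonability gives Odd a winning
strategy, and for ultrafilters on a strongly inaccessible cardinal the
converse holds too. The main consistency result of Ros{\l}anowski and Shelah
\cite{RS}, proved in the last section of that paper, says that the converse
may fail on $\omega_1$.

\begin{theorem}
[Ros{\l}anowski and Shelah \cite{RS}]
\label{RSthm}
If $\kappa$ is strongly inaccessible, then some proper $\kappa$--cc forcing
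notion forces the following statement.
\begin{enumerate}
\item[$(\boxtimes)$] For some $\leq^*$--increasing sequence $\langle
r_\xi:\xi<\omega_2\rangle$ in $\bqo$, the family
$D=\bigcup_{\xi<\omega_2}\fil(r_\xi)$ is a very reasonable ultrafilter on
$\omega_1$ and Odd has a winning strategy in $\Game_D$.
\end{enumerate}
\end{theorem}

The only earlier proof known to us is the one in \cite{RS}. There the
strategy is built in pieces, on a growing tree of positions, along a
countable support iteration of length $\kappa$. Each iterand adds a Cohen
real, collapses cardinals, seals the branches of the current tree, and adds
the next $r_\xi$. Limit stages require a separate analysis of the new
branches.

Here the strategy is fixed in advance, and its essential property is just
that it is {\em one-to-one}. Then only countably many positions get an answer
below a given countable ordinal, and a play newly added by a $\sigma$--closed
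forcing can be steered away from all of them. So it suffices to add
$\aleph_2$ Cohen subsets of $\omega_1$ to a model of $2^{\aleph_0}=\aleph_1$
and $2^{\aleph_1}=\aleph_2$, and then to choose the $r_\xi$ by an ordinary
induction in the extension. The iteration, the trees and the sealing
disappear, and so does the large cardinal.

Several ingredients are borrowed. From \cite{RS} we keep the operation
$\Sigma$, the use of sums of ultrafilters in \ref{bound} (both go back to
\cite[\S 2]{Sh}), the inductive demand that finite intersections of Odd's
sets stay positive, and the idea that Odd captures a block with his move right
after $N\cap\omega_1$, for a countable model $N$. The diagonalization in
\ref{select} adapts the usual argument for Devlin's theorem \cite{De} that
$\diamondsuit^*$ fails in this Cohen extension (see also \cite[\S 1]{Ri}); it
is a relative of Silver's argument \cite{Si} on branches of trees. The choice
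of the model is natural in view of Proposition 1.6(3) in the arXiv version of
\cite{Sh}, which states that $\diamondsuit^*$ can replace inaccessibility in
the converse mentioned above. None of these results is assumed below: we rely
only on textbook facts about forcing with countable conditions.

Section 2 recalls generating systems and proves two elementary facts about
them. Section 3 contains the one forcing argument (see \ref{select}), the
construction of the ultrafilter (see \ref{main}), and the derivation of
Theorem \ref{RSthm} (see \ref{final}).
\medskip

\noindent {\bf Notation:}\quad For the basics of forcing we refer to Kunen
\cite{Ku}.
\begin{enumerate}
\item As in \cite{RS}, $p\leq q$ means that $q$ is the stronger condition.
Names are marked with a dot.
\item The letters $\eta,\nu$ denote sequences of countable ordinals, and
$b,c$ denote blocks. ``Countable'' includes ``finite''.
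\item $\chi$ is a sufficiently large regular cardinal.
\end{enumerate}

\section{Blocks and their sums}
This section involves no forcing. We start with the relevant notions of
\cite{Sh} and \cite{RS}, in the form in which they appear in the latter
paper.

\begin{definition}
\label{blocks}
\begin{enumerate}
\item A {\em block\/} is a triple $b=(\alpha_b,Z_b,d_b)$, where
$Z_b\subseteq\omega_1$ is countably infinite, $\alpha_b=\min(Z_b)$, and $d_b$
is a non-principal ultrafilter on $Z_b$. It {\em concentrates on\/}
$A\subseteq\omega_1$ if $A\cap Z_b\in d_b$.
\item $\bqo$ consists of the uncountable sets $r$ of blocks such that any
distinct $b,c\in r$ satisfy $Z_b\subseteq\alpha_c$ or $Z_c\subseteq\alpha_b$.
With $r\in\bqo$ we associate the proper filter
\[\fil(r)=\{A\subseteq\omega_1:\mbox{all but countably many $b\in r$
concentrate on }A\},\]
which contains all co-countable sets. We write $r\leq^* r'$ for
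$\fil(r)\subseteq\fil(r')$.
\item A weakly reasonable ultrafilter is {\em very reasonable\/} if it equals
$\bigcup_{r\in H}\fil(r)$ for some $H\subseteq\bqo$ in which every subset of
size at most $\aleph_1$ has a $\leq^*$--upper bound.
\item For $r\in\bqo$, let $\Sigma(r)$ be the set of all blocks $b$ such that
whenever $b$ concentrates on a set, so does some member of $r$. (Thus
$r\subseteq\Sigma(r)$.) For $r,r'\in\bqo$ we write $r\sqsubseteq r'$ if
$r'\setminus\Sigma(r)$ is countable.
\end{enumerate}
\end{definition}

\begin{observation}
\label{order}
If $r\sqsubseteq r'$, then $r\leq^* r'$.
\end{observation}

\begin{proof}
Given $A\in\fil(r)$, take $\gamma<\omega_1$ such that $Z_c\subseteq\gamma$
for every $c\in r$ not concentrating on $A$. No member of $r$, and hence no
member of $\Sigma(r)$, concentrates on $[\gamma,\omega_1)\setminus A$. So
every $b\in\Sigma(r)$ with $\alpha_b\geq\gamma$ concentrates on $A$. This
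covers all but countably many members of $r'$.
\end{proof}

Fix a non-principal ultrafilter $e$ on $\omega$. The {\em sum\/} of a
sequence $\langle b_n:n<\omega\rangle$ of blocks is the block $b$ given by
\[Z_b=\bigcup_{n<\omega}Z_{b_n},\qquad
d_b=\big\{A\subseteq Z_b:\{n:b_n\mbox{ concentrates on }A\}\in e\big\}.\]

\begin{lemma}
\label{bound}
Assume that
\begin{enumerate}
\item[(a)] $\cB$ is a set of blocks closed under sums,
\item[(b)] $I$ is a non-empty countable set of ordinals, $r_\zeta\in\bqo$ and
$r_\zeta\subseteq\cB$ for $\zeta\in I$, and $r_\zeta\sqsubseteq r_\xi$
whenever $\zeta<\xi$ are in $I$,
\item[(c)] $U\subseteq\omega_1$, and each $r_\zeta$ has uncountably many
members concentrating on $U$.
\end{enumerate}
Then for every $\gamma<\omega_1$, some $b\in\cB\cap\bigcap_{\zeta\in I}
\Sigma(r_\zeta)$ with $\alpha_b\geq\gamma$ concentrates on $U$.
\end{lemma}

\begin{proof}
Write $I=\{\zeta_n:n<\omega\}$ and let
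$\xi_n=\max\{\zeta_0,\ldots,\zeta_n\}$. By (b), all but countably many
members of $r_{\xi_n}$ belong to $\bigcap_{k\leq n}\Sigma(r_{\zeta_k})$ and
lie above $\gamma$. By (c), one of these, say $b_n$, concentrates on $U$. Let
$b\in\cB$ be the sum of the $b_n$. Then $\alpha_b\geq\gamma$ and $b$
concentrates on $U$. If $k<\omega$ and $b$ concentrates on a set $A$, then so
does $b_n$ for some $n\geq k$, and hence so does a member of $r_{\zeta_k}$.
Thus $b\in\Sigma(r_{\zeta_k})$.
\end{proof}

\section{Winning with a one-to-one strategy}
We now describe the model and the strategy, and then build an ultrafilter to
fit the strategy. Until Corollary \ref{final}, the ground model $\bV$
satisfies $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$.

\begin{definition}
\label{setup}
In $\bV$ we fix the following objects (using $\aleph_1^{\aleph_0}=\aleph_1$
in (1) and (3)).
\begin{enumerate}
\item A one-to-one function $\sigma:{}^{<\omega_1}\omega_1\longrightarrow
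\omega_1$ such that $\sigma(\nu)\geq\sup(\rng(\nu))+\omega$ for all $\nu$.
\item An element $r_0\in\bqo$ consisting of one block $b$ with
$Z_b=[\delta,\delta+\omega)$ for each limit ordinal $\delta<\omega_1$.
\item The closure $\cB$ of $r_0$ under sums. It has size $\aleph_1$.
\item The forcing notion $\bbP$ of countable partial functions from
$\omega_2\times\omega_1$ to $\cB$, ordered by inclusion.
\end{enumerate}
\end{definition}

So $\bbP$ is the usual forcing adding $\aleph_2$ Cohen subsets of $\omega_1$.
Let $G\subseteq\bbP$ be generic over $\bV$, and for $\beta<\omega_2$ let
$G_\beta=\{p\in G:\dom(p)\subseteq\beta\times\omega_1\}$. We use the
following standard facts (see \cite[Ch. VII, VIII]{Ku}).
\begin{itemize}
\item $\bbP$ is $\sigma$--closed and $\aleph_2$--cc, so it preserves
cardinals and adds no countable sequences of elements of $\bV$. Also,
$2^{\aleph_1}=\aleph_2$ in $\bV[G]$.
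\item Every subset of $\omega_1\times\cB$ in $\bV[G]$ belongs to some
$\bV[G_\beta]$, $\beta<\omega_2$.
\item $\bV[G]$ is a generic extension of $\bV[G_\beta]$ by
$\{p\in\bbP:\dom(p)\subseteq[\beta,\omega_2)\times\omega_1\}$, and in
$\bV[G_\beta]$ this set is closed under unions of increasing
$\omega$--sequences.
\end{itemize}
By the first fact, in $\bV[G]$ the function $\sigma$ is still defined on all
of ${}^{<\omega_1}\omega_1$, $e$ is still an ultrafilter, and $\cB$ is still
a set of blocks closed under sums.

\begin{definition}
\label{good}
The following notions are defined in $\bV[G]$.
\begin{enumerate}
\item A {\em $\sigma$--play\/} is a strictly increasing continuous
$\eta\in{}^{\omega_1}\omega_1$ such that $\eta(i)=\sigma(\eta\rest i)$ for
all odd $i$. For such $\eta$ we put
$U_\eta=\bigcup_{i<\omega_1}[\eta(2i),\eta(2i+1))$.
\item $\cU$ is the family of all finite intersections of the sets $U_\eta$,
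including the empty intersection $\omega_1$.
\item An element $r\in\bqo$ is {\em good\/} if $r\subseteq\cB$ and, for each
$U\in\cU$, uncountably many members of $r$ concentrate on $U$.
\end{enumerate}
\end{definition}

The move right after a limit stage belongs to Odd. Hence, for every
$\sigma$--play $\eta$,
\begin{enumerate}
\item[$(\circledast)$] if $\delta$ is a limit ordinal and
$\eta(\delta)=\delta$, then
$\big[\delta,\sigma(\eta\rest(\delta+1))\big)\subseteq U_\eta$.
\end{enumerate}
In particular, each $U\in\cU$ includes $[\delta,\delta+\omega)$ for club many
$\delta$, so $r_0$ is good.

The next lemma will turn blocks chosen separately for each $U\in\cU$ into one
sequence of blocks which serves all $U\in\cU$.

\begin{lemma}
\label{select}
In $\bV[G]$, assume that $\langle\cB_\delta:\delta<\omega_1\rangle$ is a
sequence of subsets of $\cB$ such that for every $\delta<\omega_1$:
\begin{enumerate}
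\item[(a)] $\alpha_b\geq\delta$ for all $b\in\cB_\delta$, and
\item[(b)] for each $U\in\cU$, some member of $\cB_\delta$ concentrates on
$U$.
\end{enumerate}
Then there are $b_\delta\in\cB_\delta$ (for $\delta<\omega_1$) such that for
each $U\in\cU$ the set $\{\delta<\omega_1:b_\delta\mbox{ concentrates on
}U\}$ is stationary.
\end{lemma}

\begin{proof}
Take $\beta<\omega_2$ such that $\langle\cB_\delta:\delta<\omega_1\rangle$
belongs to $\bW=\bV[G_\beta]$, and let
$\bbQ=\{p\in\bbP:\dom(p)\subseteq[\beta,\omega_2)\times\omega_1\}$. Put
$b_\delta=(\bigcup G)(\beta,\delta)$ if this block is in $\cB_\delta$.
Otherwise let $b_\delta$ be any member of $\cB_\delta$.

Let $U\in\cU$ and let $E\in\bV[G]$ be a club of $\omega_1$. Separating the
plays which are in $\bW$ from those which are not, write
\[U=X\cap\bigcap_{i<n}U_{\eta_i},\]
where $X\in\cU\cap\bW$, $n<\omega$, and the $\eta_i$ are $\sigma$--plays not
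in $\bW$. Choose in $\bW$ $\bbQ$--names $\dot E,\dot\eta_i$ for $E,\eta_i$,
and let $p\in G\cap\bbQ$ force that $\dot E$ is a club and that each
$\dot\eta_i$ is a $\sigma$--play not in $\bW$. Work in $\bW$. By density, it
is enough to find, for any given $q_0\geq p$ in $\bbQ$, an ordinal $\delta$,
a block $b\in\cB_\delta$ concentrating on $X$, and a condition $q^*\geq q_0$
in $\bbQ$ such that
\[q^*(\beta,\delta)=b\quad\mbox{ and }\quad q^*\Vdash\mbox{`` }\delta\in\dot
E\mbox{ and }Z_b\subseteq U_{\dot\eta_i}\mbox{ for all }i<n\mbox{ ''}.\]

Take a countable $N\prec{\mathcal H}(\chi)$ containing $\bbQ,q_0,\dot E$ and
all $\dot\eta_i$, and let $\delta=N\cap\omega_1$. Since $X\in\cU$, by (b)
there is $b\in\cB_\delta$ concentrating on $X$. By (a), there is
$\gamma<\omega_1$ with $Z_b\subseteq[\delta,\gamma)$. As $\sigma$ is
one-to-one, the set
\[T=\{\nu\in{}^{\delta+1}\omega_1:\sigma(\nu)<\gamma\}\]
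is countable. Choose conditions $q_0\leq q_1\leq\ldots$ in $\bbQ\cap N$ which
carry out, one at a time, the following countably many tasks:
\begin{enumerate}
\item[(i)] for each $\vare<\delta$, some $q_k$ decides
$\min(\dot E\setminus\vare)$ and all the values $\dot\eta_i(\vare)$, $i<n$;
\item[(ii)] for each $i<n$ and $\nu\in T$, there are $k<\omega$ and
$\vare<\delta$ such that $q_k\Vdash\dot\eta_i(\vare)\neq\nu(\vare)$.
\end{enumerate}
A task of type (i) can be carried out in $N$ by elementarity. For a task of
type (ii), note that the current condition $q_k$ forces
$\dot\eta_i\notin\bW$, so it does not decide all values of $\dot\eta_i$. Thus
for some $\vare<\omega_1$, two extensions of $q_k$ force different values to
$\dot\eta_i(\vare)$. By elementarity, we may find such an $\vare$ and such
extensions in $N$. One of the two values is not $\nu(\vare)$, and we take the
corresponding extension as $q_{k+1}$.

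Let $q=\bigcup_{k<\omega}q_k\in\bbQ$. The ordinals decided in (i) belong to
$N$, so they are below $\delta$. Since $\dot E$ is forced to be closed, and
$\dot\eta_i$ to be increasing and continuous, $q$ forces that
$\delta\in\dot E$ and $\dot\eta_i(\delta)=\delta$. By (ii), $q$ forces
$\dot\eta_i\rest(\delta+1)\notin T$, that is,
$\sigma(\dot\eta_i\rest(\delta+1))\geq\gamma$. So by $(\circledast)$,
\[q\Vdash Z_b\subseteq[\delta,\gamma)\subseteq U_{\dot\eta_i}\qquad\mbox{ for
all }i<n.\]
Finally, each $\dom(q_k)$ is a countable element of $N$, hence a subset of
$N$. Therefore $(\beta,\delta)\notin\dom(q)$, and
$q^*=q\cup\{((\beta,\delta),b)\}$ is as required.
\end{proof}

No further use of genericity is needed.

\begin{theorem}
\label{main}
Assume $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$. Then $\bbP$
forces $(\boxtimes)$, with $\sigma$ as the winning strategy for Odd.
\end{theorem}

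\begin{proof}
Work in $\bV[G]$. Let $\langle(A_\xi,f_\xi):0<\xi<\omega_2\rangle$ list all
pairs consisting of a subset of $\omega_1$ and a non-decreasing function from
$\omega_1$ to $\omega_1$. Starting with $r_0$, we choose good elements
$r_\xi\in\bqo$ so that for $0<\xi<\omega_2$:
\begin{enumerate}
\item[$(\boxplus)_1$] $r_\zeta\sqsubseteq r_\xi$ for all $\zeta<\xi$;
\item[$(\boxplus)_2$] for some club $C$, the set
$\bigcup_{\gamma\in C}[\gamma,\gamma+f_\xi(\gamma))$ is disjoint from $Z_b$
for all $b\in r_\xi$;
\item[$(\boxplus)_3$] $A_\xi\in\fil(r_\xi)$ or
$\omega_1\setminus A_\xi\in\fil(r_\xi)$.
\end{enumerate}

At a stage $\xi>0$, successor or limit, fix a surjection
$\pi:\omega_1\longrightarrow\xi$ and put
\[\cB_\delta=\Big\{b\in\cB\cap\bigcap_{j\leq\delta}\Sigma(r_{\pi(j)}):
\alpha_b\geq\delta+f_\xi(\delta)\Big\}\qquad\mbox{ for }\delta<\omega_1.\]
By the inductive hypothesis and Lemma \ref{bound}, these sets satisfy the
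assumptions of Lemma \ref{select}. Let $b_\delta\in\cB_\delta$ be the blocks
given by that lemma, and let
\[C=\{\gamma<\omega_1:(\forall\delta<\gamma)(Z_{b_\delta}\subseteq\gamma)\},
\qquad r=\{b_\delta:\delta\in C\}.\]
The set $C$ is a club, and for $\delta<\gamma$ in $C$ we have
$Z_{b_\delta}\subseteq\gamma\leq\alpha_{b_\gamma}$. So $r\in\bqo$. Every
stationary set has uncountable intersection with $C$, so $r$ is good. Also,
$r$ satisfies $(\boxplus)_1$, because $b_\delta\in\Sigma(r_{\pi(j)})$ for all
$\delta\geq j$. To check $(\boxplus)_2$, let $\gamma,\delta\in C$. If
$\delta<\gamma$, then $Z_{b_\delta}\subseteq\gamma$. If $\gamma\leq\delta$,
then $\gamma+f_\xi(\gamma)\leq\delta+f_\xi(\delta)\leq\alpha_{b_\delta}$. In
both cases $Z_{b_\delta}$ misses $[\gamma,\gamma+f_\xi(\gamma))$.

Now split $r$ into the blocks concentrating on $A_\xi$ and those
concentrating on $\omega_1\setminus A_\xi$. One of the two parts is good.
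Otherwise there would be $U,U'\in\cU$ such that only countably many blocks of
the first part concentrate on $U$, and only countably many of the second on
$U'$; then $U\cap U'\in\cU$ would contradict the goodness of $r$. Let $r_\xi$
be a good part. It satisfies $(\boxplus)_3$, and it inherits $(\boxplus)_1$
and $(\boxplus)_2$ from $r$. This completes the construction.

By $(\boxplus)_1$ and Observation \ref{order}, the sequence $\langle
r_\xi:\xi<\omega_2\rangle$ is $\leq^*$--increasing. So
$D=\bigcup_{\xi<\omega_2}\fil(r_\xi)$ is a proper filter containing the
co-countable sets. It is an ultrafilter by $(\boxplus)_3$, and it is weakly
reasonable by $(\boxplus)_2$. Any $\aleph_1$ terms of the sequence are
bounded by a later term, so $D$ is very reasonable.

Let $\eta$ be a $\sigma$--play. Each $r_\xi$ is good, so
$\omega_1\setminus U_\eta$ belongs to no $\fil(r_\xi)$. Hence $U_\eta\in D$.
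The set $\bigcup_{i<\omega_1}[\eta(2i+1),\eta(2i+2))$ is disjoint from
$U_\eta$, so Odd wins this play.
\end{proof}

It remains to arrange the cardinal arithmetic, starting from an arbitrary
ground model.

\begin{corollary}
\label{final}
\begin{enumerate}
\item If $\kappa$ is strongly inaccessible, then some $\sigma$--closed (hence
proper) $\kappa$--cc forcing notion forces $(\boxtimes)$ and
$\kappa=\aleph_2$. In particular, Theorem \ref{RSthm} holds.
\item Provably in {\rm ZFC}, some $\sigma$--closed forcing notion forces
$(\boxtimes)$ together with {\rm CH}.
\end{enumerate}
\end{corollary}

\begin{proof}
(1)\quad The Levy collapse $\Col(\omega_1,{<}\kappa)$ is $\sigma$--closed and
$\kappa$--cc, and it forces $2^{\aleph_0}=\aleph_1$ and
$2^{\aleph_1}=\aleph_2=\kappa$. In its extension, $\bbP$ is $\sigma$--closed
and $\kappa$--cc. So $\Col(\omega_1,{<}\kappa)*\dot{\bbP}$ has both
properties, and Theorem \ref{main} applies.
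\medskip

\noindent (2)\quad Collapse $2^{\aleph_0}$ to $\aleph_1$ with countable
conditions. In the resulting model, collapse $2^{\aleph_1}$ to $\aleph_2$
with conditions of size at most $\aleph_1$. The assumptions of Theorem
\ref{main} now hold, and we force with $\bbP$. All three steps are
$\sigma$--closed.
\end{proof}

\begin{remark}
The sequence in $(\boxtimes)$ may be taken strictly increasing. Indeed, no
$\fil(r)$ is an ultrafilter, as one sees by splitting $r$ into two
uncountable parts. So the filters $\fil(r_\xi)$ are not eventually constant,
and we may pass to a cofinal subsequence.
\end{remark}

\end{document}
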